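# Semi-Streaming Hitting Set

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper studies set cover in the streaming model in which the *elements* arrive. The input is a hypergraph with $n$ vertices and $m$ edges, presented edge by edge, and the goal is to find a small set of vertices that hits every edge. The classical online algorithm achieves ratio $O(\log m\log n)$ in one pass and near-linear space. A streaming algorithm is seemingly much stronger, since it may revise its choices, read the input again, and use far more memory.

Our main result is that these advantages are worth almost nothing until the memory reaches a sharp threshold. For every fixed number $p$ of passes, every fixed $\gamma>0$, and $m=\mathrm{poly}(n)$, the best ratio achievable with $s$ bits is

$$
\begin{cases}
\Omega(\log^2 n/\log\log n)\ \text{ and }\ O(\log^2 n), & \text{if } Cn\log n\le s\le m^{1/p}/n^{\gamma},\\
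\text{at most } p, & \text{if } s\ge Cn^2m^{1/p},
\end{cases}
$$

where $C$ is an absolute constant. The lower bound holds for randomized algorithms with unlimited running time that only estimate the optimal value. For the linear programming relaxation we obtain an asymptotically tight trade-off for every number of passes: the best semi-streaming ratio is $\Theta(1+(\log n)/p)$.

## 1 Introduction

A stream of hyperedges on $n$ vertices defines two set cover problems. One may choose edges that cover all vertices, in which case the sets arrive. Or one may choose vertices that hit all edges, in which case the elements arrive. Emek and Rosén [ER14] proved that the best one-pass semi-streaming ratio for the first problem is $\Theta(\sqrt n)$. Subsequent work determined how that ratio depends on passes and memory [CW16, AKL16, AS26].

This paper investigates the second problem, known as *hitting set*. It is the form in which set cover is studied online [AAABN09], and it is the natural form when a fixed collection of resources has to serve a long log of requests. We address two questions. (1) Can an algorithm with limited memory, whose decisions are not irrevocable, beat the online ratio $O(\log m\log n)$? (2) How many passes, and how much memory, does it take to do so?

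**The model.** Let $G=(V,E)$ be a hypergraph, where $V$ is a known set of $n$ vertices and $E$ is a multiset of at most $m$ non-empty edges. For a weight function $x$ on $V$, write $x(e)=\sum_{v\in e}x(v)$ and $|x|=x(V)$. Let $\tau(G)$ be the minimum of $|x|$ over non-negative *integer* weights satisfying $x(e)\ge1$ for all $e\in E$. This is the size of a smallest hitting set. Let $\tau^*(G)$ be the same minimum over non-negative *real* weights, whose feasible solutions are called *fractional hitting sets*.

The edges arrive in an adversarial order, each listing its vertices. A $p$-pass algorithm reads the stream $p$ times and then produces its output. We restrict only its memory, not its running time or its random bits. It is *semi-streaming* if it uses $n\cdot\mathrm{polylog}(n+m)$ bits. It *$\rho$-estimates* $\tau$ if, with probability at least $2/3$, it outputs a number in $[\tau(G),\rho\,\tau(G)]$, and similarly for $\tau^*$. An algorithm that finds an approximate solution also yields an estimate, so we prove lower bounds for estimation and upper bounds for finding solutions. We write $\lg$ for $\log_2$.

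**Our contribution.** Fix $\gamma>0$. We prove that a $p$-pass algorithm with $s\le\min\{m^{1/p}/n^\gamma,\,n^{\lg n}\}$ bits can $\rho$-estimate $\tau$ only if

$$\rho=\Omega\!\left(\frac{\log^2 n}{p\,\log\log n}\right)$$

(Thm. 3.1). For semi-streaming algorithms with one pass, this holds already with $m=n^{1+2\gamma}$ edges. The online ratio is thus optimal for streaming, up to a factor $O(\log\log n)$.

The memory bound is as large as it can be, up to a factor polynomial in $n$, because $O(n^2m^{1/p})$ bits suffice for ratio $p$ (Thm. 2.2). For constant $p$ and polynomial $m$ there is therefore essentially no gradual trade-off between memory and approximation. One pass with $O(n\log n)$ bits is nearly as good as $p$ passes with $m^{1/p}/n^\gamma$ bits, and shortly beyond that the ratio drops to a constant.

Under the same memory bound, we prove that estimating $\tau^*$ requires $\rho=\Omega((\log n)/p)$ (Thm. 3.2). A simple multiplicative-update algorithm matches this with $O(n\log n)$ bits (Thm. 2.1). The best semi-streaming ratio for the linear program is therefore $\Theta(1+(\log n)/p)$, and a constant ratio takes $\Theta(\log n)$ passes. The hard instances here have $n^{O(p)}$ edges. By duality, the same bounds hold for the value of a maximum fractional matching in a hypergraph.

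The lower bounds are the main contribution. The algorithms use standard techniques and are included to show tightness. Two gaps remain in the integral case: the factor $\log\log n$, and the exact dependence on a growing $p$.

**Related work.** The set-arrival problem was introduced by Saha and Getoor [SG09]. After [ER14], Chakrabarti and Wirth [CW16] showed that the $p$-pass semi-streaming ratio is roughly $n^{1/(p+1)}$. Assadi, Khanna and Li [AKL16] settled the one-pass space complexity, and Assadi and Sundaresan [AS26] gave a trade-off among space, passes and ratio. The model in which single incidences arrive is studied in [KKA23]. The hard instances in these works spread the incidences of an element over the stream, so they do not apply when each element arrives whole.

Alon et al. [AAABN09] gave the $O(\log m\log n)$-competitive online algorithm, together with a deterministic lower bound that matches it up to doubly logarithmic factors. The fractional problem has competitive ratio $\Theta(\log n)$; see [BN09]. Following work of Doron-Arad and Naor [DN26], Levin [Lev26] recently proved a lower bound of $\Omega\big(\log m\log n/(\log\log m+\log\log n)\big)$ for randomized online algorithms. Our bound has the same order for polynomial $m$. It does not follow from an online bound, since an online algorithm pays for past decisions that a streaming algorithm can discard.

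The closest memory lower bound is also in [DN26]. By a reduction from multiparty disjointness, it shows that polynomial memory forces competitive ratio $\Omega(n/\log n)$, on instances with exponentially many edges. A disjointness argument of that kind applies to any constant number of passes, and so by Thm. 2.2 it cannot give a superconstant ratio for polynomial $m$ and memory $m^{\Omega(1)}$. To our knowledge, no superconstant lower bound was known in that regime.

For covering programs whose constraints arrive, Bhattacharya, Kiss and Saranurak [BKS23] obtain a $(1+\epsilon)$-approximation in near-linear space and polylogarithmically many passes. Lower bounds for solving linear programs exactly appear in [AKZ19].

**Techniques' overview.** The lower bound is built in three steps.

The first step constructs a *ladder*. This is a binary tree with a cheap solution at each leaf and a small family of edges at each internal node. The family at a node is hit by every solution below its $1$-child. Yet for any root-to-leaf path, hitting the families at the nodes where the path takes the $0$-child costs a constant fraction of a fresh solution per node, even if the whole path is known in advance. We obtain height $\Omega(\log^2n/\log\log n)$. The solutions are Hadamard-type codewords, the edges are random transversals in the spirit of partition systems [Fei98, Nis02], and the analysis rests on a maximal inequality.

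A binary choice is easy to remember. The second step therefore *widens* the ladder so that every node has $t$ children, where $t$ exceeds the memory. Streaming lower bounds often use Ruzsa–Szemerédi graphs for such a purpose [GKK12, AJX26]. The construction of Fischer et al. [FLNRRS02] offers fewer choices than it has vertices, whereas we need $t$ to be an arbitrary polynomial in $n$. We apply its modular shifting idea to only $O(\log\log n)$ sampled coordinates of a codeword. The few wrong choices that escape this test are caught by auxiliary vertices, which are cheap for an honest solution and expensive for any other. These vertices correspond to Hamming balls, and the idea is related to the matching contractors of [ABLLW25].

The third step handles $p$ passes by nesting $p$ wide ladders, so that each pass uncovers the path in only one of them. The resulting communication problem combines the chained index problem [CDK19, Sun24] with tree pointer jumping [CCM08, CW16]. We bound it by round elimination [MNSW98].

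## 2 Streaming algorithms

In this section we establish the upper bounds. The first algorithm is the doubling rule of [Lit88, AAABN09], with a halving step between passes. The second uses the sampling method of Clarkson [Cla95]. We assume that $E$ is non-empty.

**Theorem 2.1.** *For every $1\le p\le\lceil\lg n\rceil$, there is a deterministic $p$-pass algorithm with $O(n\log n)$ bits that outputs a fractional hitting set of weight at most*
$$2\Big(1+\frac{1+\lg n}{p}\Big)\tau^*(G).$$
*With $O(\log m)$ more bits, it can be rounded with probability at least $2/3$ to a hitting set of size $O\big((1+(\log n)/p)\log(2m)\big)\cdot\tau(G)$.*

**Theorem 2.2.** *For every $1\le p\le n$, there is a $p$-pass algorithm with $O(n^2m^{1/p})$ bits that, with probability at least $2/3$, outputs a hitting set of size at most $p\cdot\tau(G)$.*

### 2.1 The algorithms

**Procedure DOUBLE.** Start with $x(v)=1/n$ for all $v$. When an edge $e$ arrives, double the weights of all its vertices repeatedly until $x(e)\ge1$. Between passes, halve all weights. Return the lightest of the $p$ weight functions held at the ends of the passes.

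**Procedure SAMPLE.** Start with $X=\emptyset$. In each pass, draw $\lceil3nm^{1/p}\rceil$ independent uniform samples from the edges not hit by $X$, if there are any, using reservoir sampling. At the end of the pass, add a minimum hitting set of the sample to $X$.

### 2.2 Analysis

*Proof of Theorem 2.1.* Weights do not decrease within a pass, so $x$ is feasible at the end of every pass. A doubling step happens only when $x(e)<1$. It therefore adds less than $1$ to $|x|$, and all weights stay below $2$. It follows that each vertex is doubled fewer than $\lg n+p$ times, which also gives the space bound.

Let $D_r$ be the number of doubling steps in pass $r$. An optimal fractional solution has weight at least $1$ on the edge of every step, so $\sum_rD_r\le(\lg n+p)\,\tau^*(G)$. The weights $w_r$ at the ends of the passes satisfy $w_1\le1+D_1$ and $w_r\le w_{r-1}/2+D_r$. Since $\tau^*(G)\ge1$,
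$$\sum_rw_r\le2\Big(1+\sum_rD_r\Big)\le2(1+\lg n+p)\,\tau^*(G).$$
The smallest $w_r$ is at most the average, which proves the first claim.

To round, pick each vertex independently with probability $\min\{1,x(v)\ln(6m)\}$. Some edge is missed with probability at most $1/6$. The size exceeds $6|x|\ln(6m)$ with probability at most $1/6$. ∎

*Proof of Theorem 2.2.* Consider one pass. A fixed vertex set that misses at least an $m^{-1/p}$ fraction of the remaining edges hits the whole sample with probability at most $\exp(-3n)$. Take a union bound over $2^n$ sets and $p$ passes. With probability at least $2/3$, every pass leaves less than an $m^{-1/p}$ fraction of the remaining edges unhit, so none is left after $p$ passes. Each pass adds at most $\tau(G)$ vertices. ∎

## 3 Lower bounds

A randomized algorithm is an *$(n,m,p,s,\rho)$-estimator* for $\tau$ (or $\tau^*$) if it makes $p$ passes, uses $s\ge1$ bits, and $\rho$-estimates $\tau$ (or $\tau^*$) on all hypergraphs with $n$ vertices and at most $m$ edges. This section proves the following two theorems.

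**Theorem 3.1.** *For every $0<\gamma\le1$ there is a constant $c>0$ such that the following holds for all sufficiently large $n$ and all $m$ and $p$. If $s\le\min\{m^{1/p}/n^\gamma,\ n^{\lg n}\}$, then every $(n,m,p,s,\rho)$-estimator for $\tau$ satisfies*
$$\rho\ge\frac{c\,\lg^2n}{p\,\lg\lg n}.$$

**Theorem 3.2.** *Under the same conditions, every $(n,m,p,s,\rho)$-estimator for $\tau^*$ satisfies $\rho\ge c\,(\lg n)/p$.*

We prove them together. A *weight function* takes non-negative integer values in the *integral case* (Thm. 3.1) and non-negative real values in the *fractional case* (Thm. 3.2). The *coverage* of a non-empty family $\mathcal F$ of vertex sets is
$$\mathrm{cov}_x(\mathcal F)=\min\Big\{1,\ \min_{e\in\mathcal F}x(e)\Big\}.$$
In the integral case, it indicates whether the support of $x$ hits every member of $\mathcal F$.

**Observation 3.3.** *If $\mathcal F$ contains $e_1\cup\dots\cup e_r$ for all choices of $e_1\in\mathcal F_1,\dots,e_r\in\mathcal F_r$, then $\mathrm{cov}_x(\mathcal F)\le\sum_{i}\mathrm{cov}_x(\mathcal F_i)$.*

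Indeed, this is trivial if some term on the right equals $1$. Otherwise, choose each $e_i$ of minimum weight.

### 3.1 Ladders

For a sequence $b$, let $b_{<i}$ denote its first $i-1$ entries.

**Definition (ladder).** A *ladder* of height $h$ with parameters $(k,M,\sigma)$ on a vertex set $W$ consists of

- a set $U(b)\subseteq W$ of size at most $k$, for every $b\in\{0,1\}^h$, and
- a non-empty family $\mathcal G(b_{<i})$ of at most $M$ subsets of $W$, for every $i\in[h]$ and every prefix $b_{<i}$,

such that the following hold for every $b$.

**(L1)** If $b_i=1$, then $U(b)$ hits every member of $\mathcal G(b_{<i})$.

**(L2)** Every weight function $x$ satisfies $|x|\ge\sigma k\sum_{i:\,b_i=0}\mathrm{cov}_x(\mathcal G(b_{<i}))$.

**Lemma 3.4.** *For fixed $0<\gamma\le1$ and large $n$, there is a ladder with $k\le|W|\le n^{2/3}$, with $k,M\le n^{\gamma/5}$, with $\sigma=1/16$, and with height $h\le\lg^2n$, where $h=\Omega(\log^2n/\log\log n)$ in the integral case and $h=\Omega(\log n)$ in the fractional case.*

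The fractional case is the usual halving construction. Take $h=\lfloor\frac12\lg n\rfloor$, $W=\{0,1\}^h$ and $U(b)=\{b\}$. Let $\mathcal G(b_{<i})$ have a single member, the set of strings that begin with $b_{<i}1$. Property (L1) is clear. For fixed $b$, the members corresponding to indices with $b_i=0$ are pairwise disjoint, which gives (L2) with $k=1$. The rest of this subsection treats the integral case.

#### 3.1.1 The construction

Set
$$L=\lfloor\tfrac{\gamma}{20}\lg n\rfloor,\quad Q=3L^6,\quad R=\Big\lfloor\frac{\lg n}{2\lg Q}\Big\rfloor,\quad h=RL,\quad k=2^L,\quad M=2^{4L}.$$
We first choose offsets few of which can be differences within a small set.

**Lemma 3.5.** *There are $\delta_1,\dots,\delta_L\in\mathbb Z_Q$ such that every non-empty $H\subseteq\mathbb Z_Q$ satisfies*
$$|\{q\in[L]:\delta_q\in H-H\}|\le2(|H|-1).$$

*Proof.* Choose the offsets independently and uniformly. It suffices to consider sets with $0\in H$ and $|H|=a\le L$. There are at most $Q^{a-1}$ such sets. For each of them, the probability that at least $2a-1$ offsets lie in $H-H$ is at most $(La^2/Q)^{2a-1}$. The failure probability is thus at most $\sum_{a\ge1}(L^6/Q)^a<1$. ∎

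**Vertices and solutions.** Let $W=\{0,1\}^L\times\mathbb Z_Q^R$. A vertex consists of a *position* $u\in\{0,1\}^L$ and $R$ *tags*. The size bounds of Lemma 3.4 follow from the choice of parameters.

Index the $h$ levels by pairs $(a,q)\in[R]\times[L]$ in lexicographic order, and call $a$ the *period* of the level. For $b\in\{0,1\}^h$, define
$$\xi_a(u)=\sum_{q=1}^Lb_{a,q}\,u_q\,\delta_q\in\mathbb Z_Q,\qquad U(b)=\{(u,\xi_1(u),\dots,\xi_R(u)):u\in\{0,1\}^L\}.$$

**Edges.** Fix a level $(a,q)$ and the bits that precede it. These bits determine $\xi_1,\dots,\xi_{a-1}$ and the function
$$y(u)=\sum_{q'<q}b_{a,q'}\,u_{q'}\,\delta_{q'}.$$
The *cell* $C_a(u,c)$ is the set of vertices with position $u$ whose first $a$ tags are $\xi_1(u),\dots,\xi_{a-1}(u),c$. A *$q$-block* is a set of $2^q$ positions that agree on coordinates $q+1,\dots,L$.

Draw a *random edge* as follows. Choose a uniform $q$-block $T$. For every $c\in\mathbb Z_Q$, independently choose a uniform position $u^c\in T$. Let
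$$e=\bigcup_{c\in\mathbb Z_Q}C_a\big(u^c,\ c+y(u^c)+u^c_q\,\delta_q\big).\tag{1}$$

Put $\theta=\frac14\exp(-2L-2)$. Call $X\subseteq W$ *exposed* at this level if $|X|\le kh$ and the random edge misses $X$ with probability at least $\theta$. There are at most $n^{kh}$ exposed sets. Since $8>\exp(2)$, for large $n$ we have
$$\theta M=\Omega\big(k\cdot(8/\exp(2))^L\big)>kh\ln n.$$
By a union bound over $M$ independent draws, there is a family of at most $M$ edges of the form (1) such that every exposed set misses one of them. We take it as the family $\mathcal G$ of this level and prefix.

#### 3.1.2 Analysis

Fix $b$. On a $q$-block $T$, the sum $\sum_{q'>q}b_{a,q'}u_{q'}\delta_{q'}$ takes a constant value $c_T$. Hence
$$\xi_a(u)=c_T+y(u)+b_{a,q}\,u_q\,\delta_q\qquad\text{for all }u\in T.\tag{2}$$
If $b_{a,q}=1$, then the cell indexed by $c=c_T$ in (1) contains a vertex of $U(b)$. This proves (L1).

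For (L2), let $X$ be the support of an integer weight function. Call a level *served* if its bit in $b$ is $0$ and $X$ hits every member of its family. We must show that at most $16|X|/k$ levels are served. This is trivial if $|X|>kh$, so assume $|X|\le kh$.

Define
$$Y_a(u)=\{c\in\mathbb Z_Q:\ X\text{ meets }C_a(u,\xi_a(u)+c)\},\qquad r_a=\mathbb E_u\,|Y_a(u)\setminus\{0\}|,$$
where $u$ is a uniform position. A vertex in $C_a(u,\xi_a(u)+c)$ with $c\ne0$ first differs from the vertex of $U(b)$ at position $u$ in tag $a$. These cells are therefore pairwise disjoint over all $a$, $u$ and $c\neq0$, and
$$\sum_ar_a\le|X|/k.\tag{3}$$

It remains to show that period $a$ has at most $16r_a$ served levels. This is clear if $r_a\ge L/4$, so fix a period with $r_a<L/4$.

Call a value $c$ *popular* in a block $T$ if $c\in Y_a(u)$ for at least a quarter of the positions $u\in T$. Call a $q$-block *paired* if, for some $c$, both $c$ and $c+\delta_q$ are popular in it.

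**Lemma 3.6.** *If level $(a,q)$ is served, then at least half of the $q$-blocks are paired.*

*Proof.* Suppose not. By Markov's inequality, the average of $|Y_a(u)\setminus\{0\}|$ over $u\in T$ exceeds $L$ for fewer than a quarter of the $q$-blocks $T$. So at least a quarter of the $q$-blocks are unpaired and have average at most $L$. Condition on the random edge choosing such a block $T$.

Since $b_{a,q}=0$, equation (2) shows that the cell indexed by $c_T+c$ in (1) meets $X$ with probability
$$\pi_c=\Pr_{u\in T}\big[c+u_q\delta_q\in Y_a(u)\big].$$
One of $c$ and $c+\delta_q$ is not popular, and each is tested on half of $T$. Hence $\pi_c\le\frac14+\frac12$. Moreover,
$$\sum_c\pi_c=\mathbb E_{u\in T}|Y_a(u)|\le L+1.$$

The cells are chosen independently, and $1-\pi\ge\exp(-2\pi)$ for $0\le\pi\le\frac34$. So the edge misses $X$ with conditional probability at least $\exp(-2L-2)$. Thus $X$ is exposed and misses a member of the family, a contradiction. ∎

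Let $H(u)$ consist of $0$ and all values that are popular in some block, of any size, containing $u$.

**Lemma 3.7.** $\mathbb E_u\big[|H(u)|-1\big]\le4r_a$.

*Proof.* Fix $c\ne0$. Any two blocks are nested or disjoint, so the maximal blocks in which $c$ is popular are pairwise disjoint. In each of them, at least a quarter of the positions have $c\in Y_a(u)$. Therefore $\Pr_u[c\in H(u)]\le4\Pr_u[c\in Y_a(u)]$. Sum over $c\neq0$. ∎

Let $N$ be the number of served levels in period $a$. By Lemma 3.6, each served level $(a,q)$ has $\delta_q\in H(u)-H(u)$ for at least half of the positions $u$. Lemmas 3.5 and 3.7 now give
$$\frac N2\le\mathbb E_u\,|\{q:\delta_q\in H(u)-H(u)\}|\le2\,\mathbb E_u\big[|H(u)|-1\big]\le8r_a.$$
Together with (3), this proves (L2) and completes the proof of Lemma 3.4.

### 3.2 Widening a ladder

We next replace the binary choice at each level by a choice among $t$ options.

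**Definition (wide ladder).** A *$t$-wide ladder* of height $h$ with parameters $(k,M,\sigma)$ consists of

- a vertex set $U'(J)$ of size at most $k$, for every $J\in[t]^h$, and
- a non-empty family $\mathcal H(J_{<i},j)$ of at most $M$ non-empty vertex sets, for every $i\in[h]$, every prefix $J_{<i}$ and every $j\in[t]$,

such that the following hold for every $J$.

**(W1)** If $j\ne J_i$, then $U'(J)$ hits every member of $\mathcal H(J_{<i},j)$.

**(W2)** Every weight function $x$ satisfies $|x|\ge\sigma k\sum_{i=1}^h\mathrm{cov}_x(\mathcal H(J_{<i},J_i))$.

**Lemma 3.8.** *Suppose there is a ladder of height $h$ on $W$ with parameters $(k,M,\sigma)$, where $k\le|W|$ and $\sigma\le1$. Then for every $t\ge2$ there is a $t$-wide ladder of height $h$ on at most $Z|W|$ vertices with parameters $(k',\,ZkM^2,\,\sigma/80)$, for some $k'>0$ and*
$$Z=\exp\big(O(\log^2(2h\lg t))\big).$$

The overhead is only quasi-polynomial in $h\log t$. This is what allows $t$ to be much larger than the number of vertices.

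#### 3.2.1 Isolating one option

The following lemma expresses the condition "the option is not $j$" as a disjunction of two arbitrary tests and a number of tests that rarely accept. Each test in the disjunction is nearly uniformly distributed.

**Lemma 3.9.** *For all $t\ge2$ and $h\ge1$ there are a set $\Omega$ and integers $d,\lambda$, with $|\Omega|,d,\lambda\le\exp(O(\log^2(2h\lg t)))$, and functions $f,g:\Omega\times[t]\to\{0,1\}$ with the following property. For every $j\in[t]$ there is a distribution $\mathcal D_j$ on tuples $(\alpha,\beta,\omega_1,\dots,\omega_d)\in\Omega^{d+2}$, with support of size at most $|\Omega|^2$, such that:*

**(S1)** *At most $|\Omega|/(hd\lambda)$ elements $\omega\in\Omega$ have $g(\omega,j)=1$.*

**(S2)** *Every tuple in the support has $f(\alpha,j)=f(\beta,j)=0$. For every $j'\ne j$, at least one of $f(\alpha,j')$, $f(\beta,j')$, $g(\omega_1,j'),\dots,g(\omega_d,j')$ equals $1$.*

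**(S3)** *Each of $\alpha,\beta$ takes any given value with probability at most $20/|\Omega|$. Each $\omega_a$ takes any given value with probability at most $\lambda/|\Omega|$.*

*Proof.* Let $d=\lceil13\ln t\rceil$. Identify the options with $t$ binary words, with coordinates indexed by $\mathbb Z_d$, at pairwise Hamming distance at least $0.3d$. Such words can be chosen greedily, since by Hoeffding's inequality each word excludes at most an $\exp(-0.08d)\le1/t$ fraction of the cube. Write $j[v]$ for coordinate $v$ of option $j$.

Let $\ell$ be the smallest positive multiple of $10$ with $\exp(-\ell/25)\le1/(hd(2\ell+1))$, and put $\lambda=2\ell+1$. Then $\ell=O(\log(hd))$. We first define $f$ and $g$ on separate domains $\mathcal A$ and $\mathcal B$.

*The function $f$.* Let $\mathcal A$ be the set of pairs $(S,\phi)$ with $S\in\mathbb Z_d^\ell$ and $\phi:[\ell]\times\{0,1\}\to\mathbb Z_{2\ell}$. Define
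$$\psi_{S,\phi}(j)=\sum_{\nu=1}^\ell\phi(\nu,j[S_\nu])\in\mathbb Z_{2\ell}.$$
Set $f((S,\phi),j)=0$ exactly when $\psi_{S,\phi}(j)\in\{0,1,\dots,\ell/10-1\}$. For every $j$ and $S$, this holds for exactly a $1/20$ fraction of the functions $\phi$.

Given $j$, choose $\alpha=(S,\phi)$ uniformly subject to $f(\alpha,j)=0$. Note that $S$ is uniform. Let $\beta=(S,\phi')$, where $\phi'(\nu,c)=\phi(\nu,c)+1$ if $c\ne j[S_\nu]$, and $\phi'(\nu,c)=\phi(\nu,c)$ otherwise. The map $\alpha\mapsto\beta$ is injective, so each of $\alpha,\beta$ takes any value with probability at most $20/|\mathcal A|$.

For every option $j'$,
$$\psi_\beta(j')=\psi_\alpha(j')+\Delta(j'),\qquad\text{where }\Delta(j')=|\{\nu:j'[S_\nu]\ne j[S_\nu]\}|\le\ell.$$
In particular $f(\beta,j)=0$. If $f(\alpha,j')=0$, the addition does not wrap around modulo $2\ell$. Consequently
$$f(\alpha,j')=f(\beta,j')=0\quad\Longrightarrow\quad\Delta(j')<\ell/10.\tag{4}$$

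*The function $g$.* A *literal* is a pair $(v,c)\in\mathbb Z_d\times\{0,1\}$, and option $j$ satisfies it if $j[v]=c$. Let $\mathcal B$ be the set of sequences of $2\ell$ literals. Set $g(\omega,j)=1$ exactly when $j$ satisfies at least $1.2\ell$ literals of $\omega$. By Hoeffding's inequality, for each $j$ this holds for at most an $\exp(-\ell/25)\le1/(hd\lambda)$ fraction of $\mathcal B$.

Given $j$ and the sequence $S$ above, independently choose a uniform $S'\in\mathbb Z_d^\ell$ and a uniform set of $\ell$ of the $2\ell$ places. For $a\in[d]$, form $\omega_a$ as follows. Put the literals $(S_\nu,\,j[S_\nu])$, in order, in the chosen places. Put the literals $(S'_\nu+a,\ 1-j[S'_\nu+a])$, in order, in the other places.

Each $\omega_a$ is uniform over the sequences in which $j$ satisfies exactly $\ell$ literals. These make up a fraction $\binom{2\ell}{\ell}/4^\ell\ge1/\lambda$ of $\mathcal B$. So $\omega_a$ takes any value with probability at most $\lambda/|\mathcal B|$.

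Now suppose that $j'\ne j$ and $f(\alpha,j')=f(\beta,j')=0$. By (4), $j'$ satisfies more than $0.9\ell$ literals of the first kind in every $\omega_a$. As $a$ ranges over $[d]$, each $S'_\nu+a$ ranges over all coordinates. So the average over $a$ of the number of literals of the second kind satisfied by $j'$ is $\ell\cdot\mathrm{dist}(j,j')/d\ge0.3\ell$. Hence $g(\omega_a,j')=1$ for some $a$.

*A common domain.* Let $\Omega=\mathcal A\times\mathcal B$, with $f$ depending on the first component and $g$ on the second. Extend $\alpha$ and $\beta$ by one common uniform element of $\mathcal B$. Extend all the $\omega_a$ by one common uniform element of $\mathcal A$. Properties (S1)–(S3) follow from the above.

The support has size at most $|\mathcal A|\cdot d^\ell\binom{2\ell}{\ell}\cdot|\Omega|\le|\Omega|^2$. Finally, $|\Omega|=d^\ell(2\ell)^{2\ell}(2d)^{2\ell}=\exp(O(\log^2(hd)))$. ∎

#### 3.2.2 The construction

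Take the objects of Lemma 3.9 and put $\kappa=d\lambda k$. The wide ladder has a copy $\{\omega\}\times W$ of the given ladder for each $\omega\in\Omega$. It also has *auxiliary* vertices $(i,\omega,y)\in[h]\times\Omega\times[\kappa]$.

A sequence $J\in[t]^h$ determines in copy $\omega$ the binary path
$$b^\omega=(f(\omega,J_1),\dots,f(\omega,J_h)).$$
Define
$$U'(J)=\bigcup_{\omega\in\Omega}\big(\{\omega\}\times U(b^\omega)\big)\ \cup\ \{(i,\omega,y):g(\omega,J_i)=1\}.$$
By (S1), its size is at most $|\Omega|k+h\kappa|\Omega|/(hd\lambda)=2|\Omega|k$. We set $k'=2|\Omega|k$.

The prefix $J_{<i}$ determines all the prefixes $b^\omega_{<i}$. Let $\mathcal H(J_{<i},j)$ consist of all sets
$$(\{\alpha\}\times e)\ \cup\ (\{\beta\}\times e')\ \cup\ \{(i,\omega_a,y):a\in[d]\},$$
where $(\alpha,\beta,\omega_1,\dots,\omega_d)$ is in the support of $\mathcal D_j$, $e\in\mathcal G(b^\alpha_{<i})$, $e'\in\mathcal G(b^\beta_{<i})$ and $y\in[\kappa]$.

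There are at most $|\Omega|^2M^2\kappa$ such sets, and there are $|\Omega|(|W|+h\kappa)$ vertices. Both counts are within the bounds of Lemma 3.8.

#### 3.2.3 Analysis

Let $j\ne J_i$, and apply (S2) with $j'=J_i$ to a member of $\mathcal H(J_{<i},j)$. If $f(\alpha,J_i)=1$, then $b^\alpha_i=1$, and $U(b^\alpha)$ hits $e$ by (L1). The case $f(\beta,J_i)=1$ is symmetric. Otherwise $g(\omega_a,J_i)=1$ for some $a$, and $U'(J)$ contains $(i,\omega_a,y)$. This proves (W1).

For (W2), fix $J$ and a weight function $x$. Let $x_\omega$ be the restriction of $x$ to copy $\omega$, and let $w_i$ be the total weight of the auxiliary vertices of level $i$. Write $\mu_{i,\omega}=\mathrm{cov}_{x_\omega}(\mathcal G(b^\omega_{<i}))$. By Observation 3.3, every tuple in the support of $\mathcal D_{J_i}$ and every $y\in[\kappa]$ satisfy
$$\mathrm{cov}_x(\mathcal H(J_{<i},J_i))\le\mu_{i,\alpha}+\mu_{i,\beta}+\sum_{a=1}^dx(i,\omega_a,y).$$

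Take the expectation over $\mathcal D_{J_i}$ and a uniform $y$. By (S2), we always have $b^\alpha_i=b^\beta_i=0$. So (S3) and $\kappa=d\lambda k$ give
$$\mathrm{cov}_x(\mathcal H(J_{<i},J_i))\le\frac{40}{|\Omega|}\sum_{\omega:\,b^\omega_i=0}\mu_{i,\omega}+\frac{w_i}{|\Omega|k}.$$
Now sum over $i$ and apply (L2) in each copy:
$$\sum_{i=1}^h\mathrm{cov}_x(\mathcal H(J_{<i},J_i))\le\frac{40\sum_\omega|x_\omega|}{\sigma k|\Omega|}+\frac{\sum_iw_i}{k|\Omega|}\le\frac{80\,|x|}{\sigma k'}.$$
This is (W2), and Lemma 3.8 follows.

### 3.3 The hard hypergraphs

#### 3.3.1 The construction

**A communication problem.** There are $h$ players. Player $i$ holds a complete $t$-ary tree of depth $p$. Its internal nodes are labeled by elements of $[t]^{i-1}$, and its leaves are labeled by bits.

The input distribution $\mathcal N_p$ is as follows. Choose a bit $z$ and sequences $J^1,\dots,J^p\in[t]^h$ independently and uniformly. The *special path* of player $i$ leads from the root to the leaf $(J^1_i,\dots,J^p_i)$. For each $r\in[p]$, the node at depth $r-1$ on this path is labeled $J^r_{<i}$. The leaf at its end is labeled $z$. All other labels are uniform and independent.

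A protocol has $p$ rounds. In each round, players $1,\dots,h$ in turn write $s$ bits on a blackboard. The goal is to determine $z$ from the final blackboard and any public randomness. The following lemma is proved in Appendix A.

**Lemma 3.10.** *Every such protocol succeeds on $\mathcal N_p$ with probability at most $\frac12+ph\sqrt{s/t}$.*

**The hypergraph.** Take the ladder of Lemma 3.4, of height $h$, and put $\sigma'=1/1280$. We will prove that every estimator as in Theorem 3.1 or 3.2 satisfies
$$\rho\ge\sigma'h/p,\tag{5}$$
which implies both theorems. Since $\rho\ge1$, we may assume $p\le h\le\lg^2n$.

Set $t=37p^2h^2s$. As $s\le n^{\lg n}$, we have $\lg t=O(\log^2n)$. Lemma 3.8 therefore applies with $Z=\exp(O((\log\log n)^2))=n^{o(1)}$. It gives a $t$-wide ladder on at most $n^{2/3+o(1)}$ vertices, with parameters $(k',M',\sigma')$ and $M'\le n^{3\gamma/5+o(1)}$.

Let $V$ consist of $p$ disjoint copies of this wide ladder, padded with isolated vertices to size $n$. Player $i$ converts its tree into edges as follows. Consider a leaf $(j_1,\dots,j_p)$ labeled $1$, and let $\Lambda_r\in[t]^{i-1}$ be the label of its ancestor at depth $r-1$. For this leaf, the player inserts all edges
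$$e_1\cup\dots\cup e_p,\qquad\text{where }e_r\in\mathcal H(\Lambda_r,j_r)\text{ is taken in copy }r.$$
Leaves labeled $0$ contribute nothing.

The stream lists the edges of players $1,\dots,h$ in this order. For large $n$, the number of edges is at most
$$h(tM')^p\le(htM')^p\le(sn^\gamma)^p\le m.$$

#### 3.3.2 Analysis

**Lemma 3.11.** *If $z=0$, the hypergraph has a hitting set of size at most $pk'$. If $z=1$, every weight function with $x(e)\ge1$ for all edges $e$ satisfies $|x|\ge\sigma'k'h$.*

*Proof.* Suppose $z=0$, and choose $U'(J^r)$ in copy $r$ for each $r$. An edge of player $i$ comes from a leaf $(j_1,\dots,j_p)$ other than its special leaf. Let $r$ be the first index with $j_r\ne J^r_i$. The ancestor of this leaf at depth $r-1$ is on the special path, so $\Lambda_r=J^r_{<i}$. By (W1), $U'(J^r)$ hits $e_r$.

Suppose $z=1$, and let $x_r$ be the restriction of $x$ to copy $r$. Every player inserts the edges of its special leaf. By Observation 3.3,
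$$\sum_{r=1}^p\mathrm{cov}_{x_r}\big(\mathcal H(J^r_{<i},J^r_i)\big)\ge1\qquad\text{for every }i\in[h].$$
Sum over $i$ and apply (W2) in each copy to obtain $h\le|x|/(\sigma'k')$. ∎

Suppose that an estimator violates (5). By Lemma 3.11, a correct estimate is less than $\sigma'k'h$ exactly when $z=0$. The players can simulate the estimator with one round per pass. Each player runs it on its own edges and writes the resulting memory state on the blackboard.

This protocol determines $z$ with probability at least $2/3$. However, Lemma 3.10 bounds its success probability by $\frac12+\frac1{\sqrt{37}}<\frac23$. The contradiction establishes (5), and with it Theorems 3.1 and 3.2. ∎

## Appendix A: Proving Lemma 3.10

We use induction on $p$, allowing both public and private randomness. Note that under $\mathcal N_p$, the tree of any single player is uniformly labeled. This is because the labels on its special path are uniform and independent of the path itself.

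For $p=0$, every player holds $z$ but nothing is written, so the success probability is $1/2$.

Let $p\ge1$. By averaging, we may assume that the protocol is deterministic. Write $J=J^1$. Let $T_i(1),\dots,T_i(t)$ be the subtrees below the root of player $i$, and let $Y_i=T_i(J_i)$. Then $(z,Y_1,\dots,Y_h)$ has distribution $\mathcal N_{p-1}$ and is independent of $J$. All other subtrees are uniform and independent.

The first-round message $B_i$ of player $i$ is a function of its $t$ subtrees and of $K_i=(B_{<i},J_{<i})$. For a fixed value $K$ of $K_i$, let $P_i(\cdot\mid K)$ be the law of this message when all $t$ subtrees are uniform and independent. Let $P_i(\cdot\mid K,j,y)$ be the same law conditioned on $T_i(j)=y$.

In this experiment the subtrees are independent and the message has $s$ bits, so $\sum_jI(B_i;T_i(j))\le s$. By Pinsker's inequality and concavity, for uniform $j$ and $y$,
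$$\mathbb E_{j,y}\,\big\|P_i(\cdot\mid K,j,y)-P_i(\cdot\mid K)\big\|_{\mathrm{TV}}\le\sqrt{s/t}.\tag{6}$$

The *real* law of $(z,Y,J,B)$ is obtained by drawing $(z,Y,J)$ and then drawing each $B_i$ in turn from $P_i(\cdot\mid K_i,J_i,Y_i)$. Define the *ideal* law by drawing $B_i$ from $P_i(\cdot\mid K_i)$ instead. Under the ideal law, $(J,B)$ is independent of $(z,Y)$.

Consider the hybrids in which the first $i$ messages are ideal and the rest are real. When the messages $B_{<i}$ are ideal, the pair $(J_i,Y_i)$ is uniform and independent of $K_i$. By (6), hybrids $i-1$ and $i$ are thus within total variation distance $\sqrt{s/t}$. The real and ideal laws are therefore within distance $h\sqrt{s/t}$.

Under the real law, conditioned on $(z,Y,J,B)$, the remaining subtrees of different players are independent. Those of player $i$ are uniform subject to producing the message $B_i$, a condition that involves only $K_i$, $J_i$, $Y_i$ and $B_i$.

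This yields a protocol with $p-1$ rounds for an input $Y$ drawn from $\mathcal N_{p-1}$:

1. The players publicly draw $(J,B)$ from the ideal law.
2. Player $i$ labels its root $J_{<i}$ and sets $T_i(J_i)=Y_i$. It privately draws its other subtrees from the conditional law just described, or arbitrarily if the condition cannot be met.
3. The players run rounds $2,\dots,p$ of the original protocol, with $B$ as the first-round transcript.

The success probability drops by at most $h\sqrt{s/t}$. By induction, the original protocol succeeds with probability at most $\frac12+(p-1)h\sqrt{s/t}+h\sqrt{s/t}$, as required. ∎
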